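# The constituents of higher Lie modules: a parity dichotomy for Thrall's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thrall's problem (1942) asks for the irreducible decomposition of the higher Lie modules. It reduces to the modules $\mathrm{Sym}^m(L_k)$, where $L_k$ is the degree $k$ part of the free Lie algebra. For every even $k$ and every $m$, we determine exactly which irreducibles occur. For every odd $k\ge3$, we prove that the same question is NP-hard. The method for odd $k$ also shows that every Kronecker coefficient is an explicit multiplicity in $\mathrm{Sym}^m(\mathrm{Sym}^3V)$. Thus a solution of Stanley's Problem 9 would solve his Problem 10.

## 1. Introduction

Let $V$ be a complex vector space of large dimension, and let $L_k$ be the degree $k$ part of the free Lie algebra on $V$. If $\lambda\vdash n$ has $m_k$ parts equal to $k$, the *higher Lie module* is
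$$L_\lambda=\bigotimes_k \mathrm{Sym}^{m_k}(L_k)=\bigoplus_{\mu\vdash n}(S_\mu V)^{\oplus t(\lambda,\mu)} .$$
Thrall's problem [Th] is to describe the numbers $t(\lambda,\mu)$.

These numbers give the spectrum of the $q$-deformed Dynkin operator [CHS, KLT, GV]. Its eigenvalues are $(1-q)^{-1}\prod_i(1-q^{\lambda_i})$, and for generic $q$ the corresponding eigenspace in $V^{\otimes n}$ is isomorphic to $L_\lambda$. Grinberg and Vassilieva [GV] compute the spectrum on the descent algebra. Computing it on each irreducible representation of $\mathfrak S_n$ is Thrall's problem.

### Previous results

The Littlewood–Richardson rule reduces Thrall's problem to $\lambda=(k^m)$. The cases $k\le 2$ are classical. For $m=1$, the constituents are given by the following theorem.

**Klyachko's theorem** [Kl]. *For $k\ge3$ and $\mu\vdash k$, the module $S_\mu V$ occurs in $L_k$ if and only if $\mu\notin\{(k),(1^k),(2,2),(2,2,2)\}$.*

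Kraśkiewicz and Weyman [KW] showed that $t((k),\mu)$ counts the standard tableaux of shape $\mu$ with major index $\equiv1 \pmod k$. The strongest positive rule, due to Huh, Jung, Kim and Yoo [HJKY], reaches $m=2$. For larger $m$ there are formulas with signs and denominators [Sch, AS], results for hook shapes $\mu$ [AHR], and asymptotics for $m=o(k)$ [ART]. To our knowledge, there was no $k\ge3$ for which the constituents of $L_{(k^m)}$ were known for all $m$, and the complexity of finding them was open.

### New results

Write $\mu'$ for the conjugate of $\mu$.

**Theorem 1.** *Let $k\ge4$ be even, $m\ge1$ and $\mu\vdash km$. Then $t((k^m),\mu)>0$ if and only if*
$$\mu_1-\mu_2\le(k-2)m\quad\text{and}\quad\mu'_1-\mu'_2\le(k-2)m, \tag{1}$$
*except that the multiplicity is zero in the following cases:*

- *$k=4$, and some $\nu\in\{\mu,\mu'\}$ has two rows with $\nu_2\not\equiv m\pmod 2$;*
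- *$k=4$, $m=2$, $\mu=(3,3,2)$;*
- *$k=6$, $m=1$, $\mu=(2,2,2)$.*

**Theorem 2.** *Let $\lambda\vdash n$ have $\ell$ parts, all even and at least $8$. Let $\pi_1\ge\pi_2\ge\cdots$ be the multiplicities of its parts. Then $t(\lambda,\mu)>0$ if and only if both $\nu=\mu$ and $\nu=\mu'$ satisfy*
$$\nu_1-(\nu_2+\dots+\nu_{j+1})\le n-\ell-(\pi_1+\dots+\pi_j)\qquad\text{for all }j\ge0. \tag{2}$$

No such criterion exists for odd parts unless P = NP.

**Theorem 3.** *Fix an odd $k\ge3$. Given $m$ and $\mu$ in unary, deciding whether $t((k^m),\mu)>0$ is NP-hard, and computing $t((k^m),\mu)$ is #P-hard.*

So, for fixed $k$, nonvanishing is decidable in polynomial time if $k=1$ or $k$ is even, and is NP-hard otherwise.

Let $g(\alpha,\beta,\gamma)=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}\chi^\alpha(\sigma)\chi^\beta(\sigma)\chi^\gamma(\sigma)$ be the Kronecker coefficient.

**Theorem 4.** *Let $\alpha,\beta,\gamma\vdash N$ with $N\ge2$. Let $\mu(a,b,c)$ be the partition whose $3N$ columns have lengths $a+\alpha'_i$, $b+\beta'_i$, $c+\gamma'_i$ for $1\le i\le N$. In each case below, put $m=|\mu|/3$.*

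*(a) For $\mu=\mu\big((N-1)(3N-1),\,3\binom N2,\,\binom N2\big)$, the multiplicity of $S_\mu V$ in $\mathrm{Sym}^m(\mathrm{Sym}^3V)$ is $g(\alpha,\beta,\gamma)$.*

*(b) For $\mu=\mu(6N^2-1,\,3N^2,\,N^2)$,*
$$t((3^m),\mu)=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}2^{\#\mathrm{cycles}(\sigma)}\chi^\alpha(\sigma)\chi^\beta(\sigma)\chi^\gamma(\sigma).$$

Stanley's Problems 9 and 10 [St] ask for combinatorial rules for $\mathrm{Sym}^m(\mathrm{Sym}^kV)$ and for $g$, respectively. By (a), a rule for the first, even for $k=3$ alone, gives a rule for the second. Positivity was known to be NP-hard for both [IMW, FI], and Fischer and Ikenmeyer [FI] found equalities between the two kinds of coefficients for special shapes. Part (a) covers all Kronecker coefficients.

We do not give a combinatorial rule for the values $t(\lambda,\mu)$. That part of Thrall's problem remains open.

## 2. Preliminaries

Modules are polynomial functors of $V$. We write $S_\mu$, $S^a$, $\Lambda^2$ for $S_\mu V$, $\mathrm{Sym}^aV$, $\Lambda^2V$. The notation $\mu\in M$ means that $S_\mu$ occurs in $M$. The partition $\mu+\nu$ has the columns of $\mu$ and of $\nu$, and $\mu\cup\nu$ has their rows. We use the following standard facts [Mac, SS].

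**(F1) Transposition.** Twisting by the sign character gives an equivalence $M\mapsto M'$ with $(S_\mu)'=S_{\mu'}$. It respects tensor products, and commutative algebras concentrated in even degrees. For homogeneous $M$, the transpose of $S_\rho(M)$ is $S_\rho(M')$ if $\deg M$ is even, and $S_{\rho'}(M')$ if $\deg M$ is odd.

**(F2) Products.** Let $M,N$ be submodules of a symmetric algebra. If $\mu\in M$ and $\nu\in N$, then $\mu+\nu\in MN$. Indeed, the product of two highest weight vectors is a nonzero highest weight vector.

**(F3) Odd columns.** Put $A_i=\mathrm{Sym}^i(S^2)$ and $B_j=\mathrm{Sym}^j(\Lambda^2)$. These are multiplicity-free. The constituents of $A_i$ are the partitions of $2i$ with even rows, and those of $B_j$ are the partitions of $2j$ with even columns.

Let $o(\mu)$ be the number of odd columns of $\mu$, and put
$$E(\mu)=\mu_2+\mu_4+\cdots=\tfrac12(|\mu|-o(\mu)).$$
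By Pieri's rule, $S^a\otimes B_j$ is the multiplicity-free sum of the $S_\mu$ with $o(\mu)=a$ and $E(\mu)=j$.

**(F4)** For $i,j\ge2$, put $A_i^\circ=S_{(i-1,1)}(S^2)$ and $B_j^\circ=S_{(j-1,1)}(\Lambda^2)$. Apply Pieri's rule to $A_{i-1}\otimes S^2=A_i\oplus A_i^\circ$. It shows that a partition of $2i$ occurs in $A_i^\circ$ in either of two cases:

- it has even rows and is not a rectangle;
- it has exactly two odd rows, and these have different lengths.

The same holds for $B_j^\circ$, with columns in place of rows.

**(F5)** For vector spaces $U,Z$ and $r\ge1$, the Cauchy formula and a comparison of highest weights give
$$\mathrm{Sym}^j(\mathrm{Sym}^rU\otimes Z)\supseteq \big(S_{(rj)}U\otimes S_{(j)}Z\big)\oplus\big(S_{(rj-1,1)}U\otimes S_{(j-1,1)}Z\big).$$
The second summand is omitted if $j\le 1$.

We will use (F2) on both rows and columns. A similar device appears in work on the Saxl conjecture [LS].

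## 3. The inequalities are necessary

Let $\lambda\vdash n$ have $\ell$ parts, all even and at least $4$, and suppose $\mu\in L_\lambda$. Write $\bar\mu=(\mu_2,\mu_3,\dots)$ and $V=\mathbb C\oplus Y$.

By [Kl, KW], neither $L_k$ nor $L_k'$ contains $S_{(k)}$, and each contains $S_{(k-1,1)}$ once. So, as a $GL(Y)$-module, each is one copy of $Y$ plus terms of degree at least $2$.

The module $S_{\bar\mu}Y$ occurs in $S_\mu V$. Hence there are integers $0\le a_k\le m_k$, with sum $a$, such that $S_{\bar\mu}Y$ occurs in
$$\Big(\bigotimes_k\mathrm{Sym}^{a_k}Y\Big)\otimes N,\qquad \deg N\ge2(\ell-a).$$
Thus $n-\mu_1\ge2\ell-a$. By Young's rule, any $j$ of the $a_k$ have sum at most $\mu_2+\dots+\mu_{j+1}$. Apply this to the $j$ indices with the largest $m_k$, and use $a_k\le m_k$ for the others:
$$2\ell-(n-\mu_1)\le a\le(\mu_2+\dots+\mu_{j+1})+(\pi_{j+1}+\pi_{j+2}+\cdots). \tag{3}$$
The inequality between the outer terms is (2) for $\nu=\mu$. The same argument for $L'_\lambda=\bigotimes_k\mathrm{Sym}^{m_k}(L_k')$ gives (2) for $\nu=\mu'$. For $\lambda=(k^m)$, the case $j=1$ is (1).

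## 4. Shapes with many odd columns

Let $k\ge4$ be even, put $r=k-2$, and let $H=S^{r}\otimes\Lambda^2=S_{(k-1,1)}\oplus S_{(k-2,1,1)}$. By Klyachko's theorem, $H$ embeds in both $L_k$ and $L_k'$.

**Proposition 5.** *If $\mu\vdash km$ and $\mu_1-\mu_2\le rm\le o(\mu)$, then $\mu\in\mathrm{Sym}^mH$.*

*Proof.* By (F5), $\mathrm{Sym}^jH$ contains $S^{rj}\otimes B_j$ and, for $j\ge2$, also $S_{(rj-1,1)}\otimes B_j^\circ$.

For odd $c_1\ge c_2\ge3$, put $j=(c_1+c_2)/2$. Let $\gamma(c_1,c_2)$ have columns of lengths $c_1,c_2$, together with $rj$ columns of length $1$. The partition $\beta$ with columns $c_1,c_2-1,1$ lies in $B_j^\circ$ by (F4). The skew shape $\gamma(c_1,c_2)/\beta$ is a row of length $rj-1$ together with a separate cell. Hence
$$\gamma(c_1,c_2)\in S_{(rj-1,1)}\otimes S_\beta\subseteq\mathrm{Sym}^jH .$$
Note that $E(\gamma(c_1,c_2))=j-1$.

Write $o(\mu)=rm+2s$, so that $E(\mu)=m-s$. Only $\mu_1-\mu_2\le rm$ columns have length $1$. We can therefore choose $s$ disjoint pairs of odd columns of length at least $3$. Let $\gamma_i\in\mathrm{Sym}^{j_i}H$, for $1\le i\le s$, be the corresponding partitions.

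Let $\kappa$ consist of the other columns of $\mu$ of length at least $2$. Put $j_0=E(\kappa)=m-\sum_{i\ge1} j_i$. Since $o(\kappa)\le E(\kappa)\le rj_0$, we can add columns of length $1$ to $\kappa$ to obtain $\gamma_0$ with $o(\gamma_0)=rj_0$. By (F3), $\gamma_0\in\mathrm{Sym}^{j_0}H$.

By (F2), $\gamma_0+\dots+\gamma_s\in\mathrm{Sym}^mH$. This partition has the same size as $\mu$ and the same columns of length at least $2$, so it equals $\mu$. ∎

## 5. Even parts of size at least 8

We map $L_\lambda$ into the multiplicity-free algebra $R=\mathrm{Sym}(V\oplus\Lambda^2)$. Let $P=S_{(2,2)}\subset B_2$.

Tile the quadrant containing the Young diagram by $2\times2$ blocks. Let $\mathrm{bl}(\mu)=\sum_i\lfloor\mu_{2i}/2\rfloor$ be the number of blocks contained in $\mu$. Clearly $\mathrm{bl}(\mu')=\mathrm{bl}(\mu)$. Each partly filled block contains at most three cells and contributes exactly $2$ to $o(\mu)+o(\mu')$. Therefore
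$$|\mu|\le4\,\mathrm{bl}(\mu)+\tfrac32\big(o(\mu)+o(\mu')\big). \tag{4}$$

**Lemma 6.** *If $\beta\in B_j$ and $0\le i\le\mathrm{bl}(\beta)$, then $\beta\in P^iB_{j-2i}$.*

*Proof.* Let $\mathfrak p$ be the ideal generated by $P$ in $\mathrm{Sym}(\Lambda^2)$. We show that $\beta\in\mathfrak p^{\mathrm{bl}(\beta)}$.

Group the columns of $\beta$ into consecutive pairs. By (F2), we may assume that $\beta$ has two columns, of even lengths $c_1\ge c_2\ge0$. Then $\mathrm{bl}(\beta)=c_2/2$. Transposition takes $\mathfrak p$ to the ideal $\mathfrak p'$ generated by $S_{(2,2)}$ in $\mathrm{Sym}(S^2)$. By (F2),
$$\beta'=\tfrac{c_2}2\,(2,2)+\tfrac{c_1-c_2}2\,(2)\in(\mathfrak p')^{c_2/2}.$$
Transposing back proves the lemma. ∎

For even $k\ge4$, define submodules of $R$ by
$$U_k=\bigoplus_{j=1}^{k/2-1}S^{k-2j}\otimes B_j,\qquad W_k=U_k\oplus PB_{k/2-2}.$$
They are multiplicity-free and contain neither $(k)$ nor $(1^k)$. By Klyachko's theorem, $W_k$ embeds in $L_k$ and in $L_k'$ when $k\ge8$.

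If $\lambda\vdash n$ has $\ell$ parts, all even and at least $4$, then (F3) gives
$$\mu\in\prod_iU_{\lambda_i}\quad\text{whenever }\mu\vdash n\text{ and }2\ell\le o(\mu)\le n-2\ell. \tag{5}$$

**Proposition 7.** *Let $\lambda$ be as in Theorem 2. If $\mu\vdash n$ and $o(\mu),o(\mu')\le n-2\ell$, then $\mu\in L_\lambda$.*

*Proof.* The product $W=\prod_iW_{\lambda_i}\subset R$ is a subquotient of both $L_\lambda$ and $L_\lambda'$. It therefore suffices to show that $\mu\in W$ or $\mu'\in W$.

Suppose $\mu\notin W$. By (5), $o(\mu)=2(\ell-i)$ with $0<i\le\ell$. Take $PB_{k/2-2}$ from $i$ of the factors $W_k$, and $S^2\otimes B_{k/2-1}$ from the others. This gives
$$W\supseteq S^{o(\mu)}\otimes P^iB_{E(\mu)-2i}.$$
Let $\beta$ be $\mu$ with the bottom cell of each odd column removed. Then $\mathrm{bl}(\beta)=\mathrm{bl}(\mu)$. If $i\le\mathrm{bl}(\mu)$, Lemma 6 and Pieri's rule would give $\mu\in W$. Hence $i>\mathrm{bl}(\mu)$, that is,
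$$o(\mu)+2\,\mathrm{bl}(\mu)<2\ell.$$
If also $\mu'\notin W$, the same inequality holds for $\mu'$. Adding the two and using (4) gives $n<6\ell$, a contradiction. ∎

**Proof of Theorem 1 for $k\ge8$.** Assume (1). If $o(\mu)\ge(k-2)m$, apply Proposition 5 inside $L_k$. If $o(\mu')\ge(k-2)m$, apply it to $\mu'$ inside $L_k'$. Otherwise apply Proposition 7. ∎

**Proof of Theorem 2.** Assume (2). By Theorem 1, each $L_{(k^m)}$ with $k\ge8$ even has the same constituents as its transpose, and hence so does $L_\lambda$. By this symmetry and Proposition 7, we may assume $E(\mu)<\ell$. Then $|\bar\mu|\le2E(\mu)<2\ell$.

Put $a=2\ell-|\bar\mu|$. By (2), the second inequality of (3) holds for this $a$ and all $j$. In particular $0<a\le\ell$.

Let $\alpha\subseteq\pi$ consist of the first $a$ cells of $\pi$, read column by column. We claim that
$$\alpha_1+\dots+\alpha_j\le\bar\mu_1+\dots+\bar\mu_j\quad\text{for all }j.$$
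Let $p$ be the last index with $\alpha_p<\pi_p$, or $0$ if there is none. For $j\ge p$, the claim is (3). For $j<p$, it follows from the case $j=p$, because $\alpha_1,\dots,\alpha_p$ differ by at most one.

Hence $\bar\mu$ dominates $\alpha\cup(1^{2(\ell-a)})$. Relabel the parts of $\alpha$ as numbers $a_k\le m_k$. By Young's rule,
$$\bar\mu\in\bigotimes_k\big(S^{a_k}\otimes V^{\otimes2(m_k-a_k)}\big).$$
So $\bar\mu\in\bigotimes_kS_{\rho^k}$ for some partitions $\rho^k\vdash2m_k-a_k$ with $\rho^k_1\ge a_k$.

Add a first row to each $\rho^k$ to obtain $\nu^k\vdash km_k$. Each $\nu^k$ satisfies (1), so $\nu^k\in L_{(k^{m_k})}$ by Theorem 1. Finally, $\mu_1=\sum_k\nu^k_1$, and in this situation deleting all first rows does not change the Littlewood–Richardson coefficient. Thus $\mu\in\bigotimes_kS_{\nu^k}\subseteq L_\lambda$. ∎

## 6. The cases $k=4$ and $k=6$

All partitions that we split or glue in this section have even size. Put
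$$Q(i,j)=A_i\otimes B_j,\qquad T(i,j)=A_i^\circ\otimes B_j^\circ,$$
with $T(i,j)=0$ unless $i,j\ge2$. Transposition exchanges $i$ and $j$.

**Lemma 8.** *If $\nu\in Q(i,j)$ and $\gamma\in Q(a,b)$, then $\nu+\gamma$ and $\nu\cup\gamma$ lie in $Q(i+a,j+b)$. If instead $\nu\in T(i,j)$, they lie in $T(i+a,j+b)$.*

*Proof.* By the Cauchy formula, $Q(i,j)$ and $T(i,j)$ are spaces of $GL_2\times GL_2$ highest weight vectors in $\mathrm{Sym}(S^2\otimes\mathbb C^2\oplus\Lambda^2\otimes\mathbb C^2)$. Their weights are $(i,0;j,0)$ and $(i-1,1;j-1,1)$. These weights add under multiplication, so (F2) gives the statements about $\nu+\gamma$. Transposition gives those about $\nu\cup\gamma$. ∎

Put
$$w(\mu)=\tfrac12\big(|\mu|-o(\mu)-o(\mu')\big).$$
Hooks have $w=0$. All other shapes have $w>0$. Indeed, $o(\mu)\le\mu_1$ and $o(\mu')\le\mu_1'$, and these inequalities are strict if only one cell lies outside the first hook.

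A *type* for $\mu$ is a pair $(d,e)$ of nonnegative integers with $d+e=w(\mu)$. Its *bidegree* is
$$(i,j)=\big(d+o(\mu)/2,\ e+o(\mu')/2\big).$$

Let $\delta_r=(r,r-1,\dots,1)$. We use two kinds of splitting. Under both, $o(\mu)$, $o(\mu')$ and $w(\mu)$ are additive, so Lemma 8 lets us add types.

- A *cut* removes two equal rows or two equal columns, of length $c$ say. The removed rectangle has $w=2\lfloor c/2\rfloor$.
- A staircase $\delta_r$ with $r>4$ splits into $\delta_{r-4}$ and its first four columns. The latter piece has $w=2r-5$.

A partition that admits no cut is a staircase.

**Lemma 9.** *If $(d,e)$ is a type for $\mu$ of bidegree $(i,j)$, and $d,e$ are not both odd, then $\mu\in Q(i,j)$.*

*Proof.* If $d=0$, then $\mu\in S^{o(\mu)}\otimes B_{E(\mu)}\subseteq Q(i,j)$. Transposition gives the case $e=0$. This covers $\delta_3$, which has $w=1$.

For $\delta_4$, which has $w=3$, the remaining types follow from $\delta_4=\delta_3+(1^4)\in Q(2,3)$ and its transpose. Rectangles with two rows or two columns follow from Lemma 8, since $(2,2)$ lies in both $Q(2,0)$ and $Q(0,2)$, and $(1,1)\in Q(0,1)$.

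Every other $\mu$ splits as above into two smaller pieces, and we use induction. Say $d$ is even. If one piece has even $w=w_0$, give it the type with first entry $\min(d,w_0)$. Both pieces then receive types with even first entry. If both pieces have odd $w$, any distribution of $(d,e)$ works. ∎

From now on we omit commas in small partitions.

**Lemma 10.** *Let $\mu\supseteq\delta_3$ and $\mu\ne332$. If $(d,e)$ is a type for $\mu$ whose bidegree has $i,j\ge2$, then $\mu\in Q(i,j)\oplus T(i,j)$.*

*Proof.* In each line of the following table, $\nu\in S_\alpha\otimes S_\beta$. Indeed, the columns of $\nu/\beta$ have the same lengths as those of $\alpha$. The one exception is $4211/211$, which is a disconnected horizontal strip and so also contains $31$. By (F4), $\nu\in T(|\alpha|/2,|\beta|/2)$.

| $\nu$ | $\beta$ | $\alpha$ |
|---|---|---|
| 3221, 4211 | 211 | 31 |
| 42211 | 211 | 42 |
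| 433 | 211 | 321 |
| 3331, 33211, 442, 4222 | 321 | 31 |
| 444, 42222 | 321 | 321 |
| 33222 | 3221 | 31 |
| 33332 | 3322 | 31 |
| 4422 | 321 | 42 |

The last line has type $(3,3)$. All other lines have $d=1$, as does $321\in Q(2,1)$.

By Lemma 9 and symmetry, we may assume that $d\le e$ and that both are odd.

**Case 1: $d=1$.** The conditions $i,j\ge2$ say that $o(\mu)\ge2$ and $E(\mu)\ge3$. We will delete some columns, and then pairs of equal rows, to reach a shape just listed with $d=1$. This suffices by Lemma 8: each deleted piece $\gamma$ lies in $Q(o(\gamma)/2,E(\gamma))$, and $o$ is additive at every step.

*(a) There are an even column and an odd column of length at least $3$.* Keep these and one more odd column.

If every such choice gives $332$, then all columns have length $2$ or $3$. Since $\mu\ne332$, we can instead keep four columns forming $442$ or $444$.

Otherwise we have kept a shape $(3^a,2^b,1^c)\neq332$, with $a\ge1$, $a+b\ge2$ and $a\equiv c\pmod2$. If $a$ is odd, it reduces to $321$, $3221$ or $3331$. If $a$ is even, then $b$ is odd, and it reduces to $33332$, $33222$ or $33211$.

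*(b) All odd columns have length $1$.* Keep two of them and the first two columns. This gives $(4,2^b,1^c)$ with $b$ odd, $c$ even and $b+c\ge3$. It reduces to $4222$ or $4211$.

*(c) All columns are odd.* There are at least four columns. Keep the first four, which form $(4^a,3^b,2^c,1^f)$ with $a$ odd and $b,c,f$ even. If $a\ge3$ or $b\ge2$, this reduces to $444$ or $433$. Otherwise $c\ge2$ and $c+f/2=E(\mu)\ge3$, so it reduces to $42222$ or $42211$.

**Case 2: $d,e\ge3$.** We use induction on $|\mu|$. Call $\nu\supseteq\delta_3$ *bad* if $\nu=332$, or if $\nu$ or $\nu'$ has the form $(2a,2,2)$. Bad shapes have $w=2$ and $\nu_2\le3$.

Suppose a cut leaves a shape $\nu\supseteq\delta_3$ that is not bad. Then $w(\nu)$ is even and positive. We choose a type $(d_1,e_1)$ for $\nu$, with odd entries $d_1\le d$ and $e_1\le e$, whose bidegree has both entries at least $2$:

- If $w(\nu)\ge6$, take $d_1,e_1\ge3$.
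- If $w(\nu)=4$, then $o(\nu)>0$ or $o(\nu')>0$, since otherwise $\nu$ is $44$ or $2222$. Take $(1,3)$ or $(3,1)$ accordingly.
- If $w(\nu)=2$, take $(1,1)$. Here $o(\nu')>0$, because a shape with even rows has $w=2\,\mathrm{bl}$, which would force $\nu=(2a,2,2)$. Likewise $o(\nu)>0$.

The removed rectangle receives the even type $(d-d_1,e-e_1)$. Induction and Lemmas 8 and 9 give the result.

Suppose a cut leaves a bad shape. Since $w(\mu)\ge6$, the removed rows or columns have length $c\ge4$. Up to transposition, $\mu$ is one of
$$(c,c,3,3,2),\qquad(c,c)\cup(2a,2,2),\qquad(2a+2,4,4,2^{c-3}),$$
with $a\ge2$. Cut instead the rows $3,3$, the rows $2,2$, or the last two columns, respectively. What remains contains $442$ and is not bad, so the previous paragraph applies.

Finally, suppose no cut leaves a shape containing $\delta_3$. If $\mu$ has at least five rows, then $\mu_3>\mu_4>\mu_5\ge1$. Deleting any two rows then leaves a shape containing $\delta_3$, so all rows are distinct. Hence there are at least five columns, and these are distinct too. By symmetry, $\mu$ is a staircase $\delta_r$ with $r>4$, or it fits in a $4\times4$ box.

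The staircase splits into two pieces with odd $w$, and Lemma 9 applies to both. In the box, $w(\mu)\ge6$ leaves only $4422$, $4442$, $4433$ and $4444$. The first is in the table. The others follow from
$$4442=444\cup(2)\in T(4,3),\qquad 4444=444\cup(4)\in T(5,3)$$
and transposition. ∎

**Proof of Theorem 1 for $k=4$.** Here $L_4=S^2\otimes\Lambda^2$, so $L_{(4^m)}\supseteq Q(m,m)\oplus T(m,m)$ by (F5).

Assume (1). By Proposition 5, we may assume $o(\mu),o(\mu')<2m$. Then $(m,m)$ is the bidegree of a type with $d,e>0$, so $\mu$ is not a hook. Lemmas 9 and 10 show that $\mu$ occurs, unless $\mu=332$, or $d,e$ are both odd and $\mu$ has two rows or two columns. For two rows, $d=\mu_2-m$. So only the listed exceptions remain.

These exceptions do not occur. For $\dim V=2$ we have $L_4=S^2\otimes\det$, so every two-row constituent has $\mu_2\equiv m\pmod 2$ by (F3). The two-column case follows from $L_4'\cong L_4$. Finally,
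$$L_{(4,4)}=\big((S_4\oplus S_{22})\otimes(S_{22}\oplus S_{1111})\big)\oplus(S_{31}\otimes S_{211}).$$
This does not contain $332$, because $s_{332/22}=s_{31}+s_{211}$ and $s_{332/31}=s_{31}+s_{22}$. ∎

**Proof of Theorem 1 for $k=6$.** The case $m=1$ is Klyachko's theorem, so let $m\ge2$ and assume (1). Klyachko's theorem gives $U_6\subseteq L_6'$ and
$$A_2\otimes\Lambda^2=S_{51}\oplus S_{411}\oplus S_{33}\oplus S_{321}\oplus S_{2211}\subseteq L_6 .$$
By Proposition 5 and (5), we may assume $o(\mu)<4m$ and $o(\mu')<2m$. By (F5), $L_{(6^m)}\supseteq Q(2m,m)\oplus T(2m,m)$. Lemmas 9 and 10 now cover all shapes except those with two rows or two columns.

A two-row shape satisfying (1) is a sum of $m$ shapes from $\{51,42,33\}$, so it occurs by (F2).

Otherwise $\mu'=(3m+s,3m-s)$ with $0\le s<m$. We use $S_{51}\oplus S_{42}\subseteq L_6'$. The invariants of degrees $2$ and $3$ of the binary quartic give $(3h,3h)\in\mathrm{Sym}^h(S_{51})$ for every $h\ge2$. Also $(7,5)\in S_{51}\otimes S_{42}$. Now apply (F2) to
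$$\mu'=s\,(4,2)+(m-s)\,(3,3)\quad\text{if }m-s\ge2,$$
and to $\mu'=(s-1)\,(4,2)+(7,5)$ if $m-s=1$. ∎

## 7. Odd parts and Kronecker coefficients

For odd $k$, (F1) shows that $t((k^m),\mu)$ is the multiplicity of $S_{\mu'}$ in the *exterior* power $\Lambda^m(L_k')$. This is the source of the dichotomy.

The next lemma is an instance of reduction to a Levi subgroup on a face of a weight polytope; compare [Man]. When all blocks are lines, it is essentially the pyramid argument of [IMW, FI].

Let $M$ be a polynomial functor of degree $k$. Grade $V=V_1\oplus\dots\oplus V_r$ by assigning to the summands *levels* $\epsilon_1>\dots>\epsilon_r$ in a totally ordered abelian group. Split
$$M(V)=M_+\oplus M_0\oplus M_-$$
according to the sign of the level. Put $G=\prod_iGL(V_i)$, and let $\kappa$ be the weight of the one-dimensional $G$-module $\det M_+$.

**Lemma 11.** *Let $\nu$ be a dominant polynomial weight of $G$, of size $kN$ and level $0$. Put $m=N+\dim M_+$. If $\kappa+\nu$ is a partition, then the multiplicity of the irreducible $G$-module $\nu$ in $\Lambda^NM_0$ equals that of $S_{\kappa+\nu}V$ in $\Lambda^m(M(V))$. Otherwise the former multiplicity is zero.*

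*Proof.* The subspace of maximal level in $\Lambda(M(V))$ is $\det M_+\otimes\Lambda M_0$. It contains the whole weight space of weight $\kappa+\nu$. For $i<j$, the operators in $\mathrm{Hom}(V_j,V_i)\subset\mathfrak{gl}(V)$ raise the level, so they kill this subspace. Hence a vector of weight $\kappa+\nu$ is a highest weight vector for $GL(V)$ exactly when it is one for $G$. If $\kappa+\nu$ is not a partition, there are no such vectors. ∎

**Proof of Theorem 4.** Take three blocks of dimension $N$, with levels $3,-1,-2$. The cubic multidegrees of positive level are $V_1^3$, $V_1^2V_2$, $V_1^2V_3$ and $V_1V_2^2$. The only one of level zero is $V_1V_2V_3$. Take $\nu=(\alpha',\beta',\gamma')$.

By Schur–Weyl duality, the multiplicity of $\nu$ in $\Lambda^N(V_1\otimes V_2\otimes V_3\otimes\mathbb C^f)$ is
$$\frac1{N!}\sum_{\sigma\in\mathfrak S_N} f^{\#\mathrm{cycles}(\sigma)}\chi^\alpha(\sigma)\chi^\beta(\sigma)\chi^\gamma(\sigma).$$

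For (a), let $M=\Lambda^3$. Then $M_0=V_1\otimes V_2\otimes V_3$ and
$$M_+=\Lambda^3V_1\ \oplus\ \Lambda^2V_1\otimes(V_2\oplus V_3)\ \oplus\ V_1\otimes\Lambda^2V_2 .$$
On the three blocks, $\kappa$ takes the values
$$\tbinom{N-1}2+2N(N-1)+\tbinom N2=(N-1)(3N-1),\qquad 3\tbinom N2,\qquad\tbinom N2 .$$

For (b), let $M=L_3=S_{21}$. Then $M_0=V_1\otimes V_2\otimes V_3\otimes\mathbb C^2$ and
$$M_+=S_{21}V_1\ \oplus\ V_1^{\otimes2}\otimes(V_2\oplus V_3)\ \oplus\ V_1\otimes V_2^{\otimes2}.$$
The values of $\kappa$ are $6N^2-1$, $3N^2$ and $N^2$.

In both cases consecutive values differ by at least $N$, so $\kappa+\nu$ is the partition $\mu'$. Apply Lemma 11 and transpose, using (F1). ∎

**Proof of Theorem 3.** Let $\mathcal F$ be a family of $s$-element subsets of a finite set $\Omega$, and let $C$ be the number of exact covers of $\Omega$ by members of $\mathcal F$. Deciding $C>0$ is NP-hard for $s=3$ [GJ]. Computing $C$ is #P-hard for $s=2$ [Va]. We may assume that $h=|\Omega|/s$ is an integer and that $h\le|\mathcal F|$.

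*Step 1: exact covers as permutations.* Let $\Gamma$ be the free abelian group on a symbol $z$, the elements of $\Omega$, and symbols $p_F$ for $F\in\mathcal F$. For $F=\{u_1,\dots,u_s\}$, form the closed path that starts at $p_F$ and takes the steps
$$z+u_1,\quad z-u_1,\quad\dots,\quad z+u_s,\quad z-u_s,\quad-2sz .$$
Let $X\subset\Gamma$ be the set of all $N=(2s+1)|\mathcal F|$ vertices of these paths. Let
$$Y=\{0,-2sz\}\cup\{z\pm u:u\in\Omega\},$$
and put
$$n_{z\pm u}=1,\qquad n_{-2sz}=h,\qquad n_0=N-(2s+1)h .$$
Then $\sum_yn_y=N$ and $\sum_yn_y\,y=0$.

Consider a permutation $\sigma$ of $X$ whose displacements $\sigma(x)-x$ all lie in $Y$. The $p_F$-coordinates show that it preserves each path. The $z$-coordinate shows that each vertex is fixed or moves to the next vertex. So each path is either fixed pointwise or rotated by one step.

Every displacement $y$ occurs exactly $n_y$ times if and only if the rotated paths form an exact cover. Hence there are exactly $C$ permutations with these displacement counts.

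*Step 2: permutations as highest weight vectors.* Let $\tau_1,\dots,\tau_k$ be the images of the standard basis in $\mathbb Z^k/\mathbb Z(1,\dots,1)\cong\mathbb Z^{k-1}$. Order $\Gamma\oplus\mathbb Z^{k-1}$ lexicographically. Define a basis of $V$, its levels, and a weight $\nu$ as follows.

| basis vector | level | entry of $\nu$ |
|---|---|---|
| $a_x$ for $x\in X$ | $x+\tau_1$ | $1$ |
| $b_x$ for $x\in X$ | $-x+\tau_2$ | $1$ |
| $c_y$ for $y\in Y$ | $y+\tau_3$ | $n_y$ |
| $f_i$ for $4\le i\le k$ | $\tau_i$ | $N$ |

The levels are distinct, so $G$ is a torus. Order the basis by decreasing level. The weight $\nu$ has size $kN$ and level $0$.

A monomial of degree $k$ and level $0$ must involve each $\tau_i$ exactly once. These monomials are therefore
$$a_x\,b_{x+y}\,c_y\,f_4\cdots f_k,\qquad x,\ x+y\in X,\quad y\in Y .$$
They are squarefree, so each has weight multiplicity $(k-1)!$ in $M=L_k'$.

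A collection of these monomials has total weight $\nu$ exactly when it describes one of the $C$ permutations of Step 1. No monomial is repeated, since each $a_x$ is used once. Thus the $\nu$-weight space of $\Lambda^NM_0$ has dimension $((k-1)!)^N\,C$.

By Lemma 11, either $\kappa+\nu$ is not a partition and $C=0$, or
$$t\big((k^m),(\kappa+\nu)'\big)=((k-1)!)^N\,C,\qquad m=N+\dim M_+ .$$
For fixed $k$, we can compute $\kappa$ and $m$ in polynomial time by listing the monomials of degree $k$. Moreover $m\le N+(\dim V)^k$, so the output has polynomial size in unary. If $\kappa+\nu$ is not a partition, we output the zero instance $m=1$, $\mu=(k)$. This proves both hardness statements. ∎
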